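\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Left and right shears]{Left and right shears: a short proof of Winkelmann's theorem on tame discrete sets in algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Winkelmann proved that nine notions of tameness agree for discrete subsets of a complex linear algebraic group without characters. We give a short proof that uses no root systems and no Levi decomposition, and assumes no earlier result on tame sets. It rests on the fact that left and right multiplication commute. One right shear pushes a sparse sequence far away, left shears make the required correction there, and a second right shear brings the sequence back.
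\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected complex linear algebraic group with $\dim G\ge2$. We assume that $G$ is \emph{character-free}: every algebraic homomorphism $G\to\C^*$ is trivial. An \emph{automorphism} is a biholomorphic self-map of $G$. A set is \emph{discrete} if it has no accumulation point in the ambient space. A \emph{line} is an algebraic subgroup of $G$ isomorphic to $(\C,+)$. An \emph{exhaustion function} is a continuous function $G\to(0,\infty)$ with compact sublevel sets. Fix any exhaustion function $\rho$, and for a discrete set $E\subset G$ put
\[
n(t,E)=\#\{x\in E:\rho(x)\le t\},\qquad N(r,E)=\int_1^r n(t,E)\,\frac{dt}t .
\]

\begin{theorem}[Winkelmann \cite{W21}]\label{main}
For an infinite discrete set $D\subset G$ the following are equivalent. In each condition $\phi$ denotes an automorphism.
\begin{enumerate}
\item $D$ is \emph{tame}: for every exhaustion function $\rho'$ and every $\zeta:D\to(0,\infty)$ there is $\phi$ with $\rho'(\phi(x))\ge\zeta(x)$ for all $x\in D$.
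\item For every increasing positive sequence $r_k\to\infty$ there is $\phi$ with $n(r_k,\phi(D))\le k$ for all $k\ge1$.
\item $D$ is \emph{strongly tame}: every injection $D\to D$ extends to an automorphism.
\item There are $\phi$ and a line $U$ with $\phi(D)\subset U$.
\item There are $\phi$ and an algebraic subgroup $H$, with $\dim H>0$ and $G/H$ affine, such that the projection $\phi(D)\to G/H$ has finite fibres and discrete image.
\item The same as \textup{(v)}, with the projection injective on $\phi(D)$.
\item There are $\phi$, a line $U$ and an open embedding of $G/U$ in an affine variety $M$ such that the image of $\phi(D)$ is discrete in $M$.
\item For every continuous increasing $h:[1,\infty)\to(0,\infty)$ with $h(r)/\log r\to\infty$ there is $\phi$ with $N(r,\phi(D))<h(r)$ for all $r\ge1$.
\item For every infinite discrete set $D'\subset G$ there is $\phi$ with $\phi(D)\subset D'$.
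\end{enumerate}
Moreover, every injection from one tame set into another extends to an automorphism. There is also a \emph{threshold sequence}: an increasing sequence $r_k\to\infty$ such that every infinite discrete $D$ with $n(r_k,D)\le k$ for all $k$ is tame.
\end{theorem}

The equivalence is the main result, Theorem 2.1, of \cite{W21}. The last two statements are Theorem 2.2 and Proposition 6.3 there. All references to \cite{W21} are to the arXiv version.\footnote{We have made the conventions of \cite{W21} explicit. Tame sets are infinite by definition, so $D$ and $D'$ must be infinite. Connectedness is needed: in $A_5\times\C^2$ the set $A_5\times\N\times\{0\}$ satisfies (i) but not (iv). In (vi) the preprint has the misprint $D$ for $\phi(D)$; compare its Theorem 6.2.}

\subsection*{Previous proofs}
Rosay and Rudin \cite{RR} developed the theory for $\C^n$. Condition (i) comes from \cite{W19}, and condition (iii) is due to Andrist and Ugolini \cite{AU}.

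Winkelmann's proof starts from three earlier results: the theory for $\C^n$ \cite{RR,W08}, a generic projection theorem for semisimple groups, and the case of $\SL_2$ (both in \cite{W19}). It extends the projection theorem to $G$ through the Levi decomposition and transfers it to other quasi-affine quotients. For $G$ not locally isomorphic to $\SL_2$, it then constructs subgroups $H,I$ with quasi-affine quotients such that $H$ has a dense orbit in $G/I$. This construction has four cases and uses root systems.

Recently Dvorsky \cite{D} proved the equivalence of (i) and (iii), the extension of injections and the existence of thresholds on quotients of semisimple groups by connected reductive subgroups. He normalizes sufficiently sparse sequences by at most six flows. This gives a second proof of the core of Theorem~\ref{main} when $G$ is semisimple. It uses Haar measure on a compact real form, highest weights, and a Weyl group argument that produces two transverse solvable subgroups.

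\subsection*{What is new}
The contribution of this paper is the proof. We deduce Theorem~\ref{main} from the following statement. Shears are the elementary automorphisms defined in Section~\ref{s:shears}, and $\|\cdot\|$ is any norm on $\End(V)$.

\begin{theorem}\label{sparse}
There are a closed embedding $G\subset\SL(V)$ and integers $d,m\ge1$ with the following property. Call an infinite set $A\subset G$ \emph{sparse} if
\[
\sum_{a\in A}\|a\|^{-2/d}<\infty .
\]
Then every bijection between two sparse sets extends to a composition of $m+2$ shears.
\end{theorem}

The new step is in Section~\ref{s:key}. We join each point to its target by an \emph{arbitrary} chain of left multiplications by elements of lines. We then translate the whole chain on the right. It remains a chain, and if we translate far enough, shears can perform its steps. This replaces the special pairs of subgroups in \cite{W21,D} and the structure theory needed to find them. It treats $\SL_2$, unipotent groups and mixed groups alike.

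A second simplification reduces the generic projection theorem to an estimate for polynomials in one variable (Section~\ref{s:generic}). As a by-product we get a polynomial growth condition for every $G$. Such a condition was known for $\C^n$ \cite{W08}, whereas the thresholds for semisimple groups in \cite{W19,D} come from compactness arguments. We do not recover Dvorsky's results on proper quotients or his absolute bound of six flows.

Several ideas are borrowed. Interpolation by shears goes back to \cite{RR}, and the choice of a generic projection by a measure estimate to \cite{W08,W19}. Moving points far along one subgroup to make another projection proper occurs in \cite{W21,D}. Commuting flows are used in \cite{AU} to construct examples of strongly tame sets. Lemma~\ref{proper} is essentially \cite[Proposition 8.4]{W19}. For (vii) we follow the dilation idea of \cite[\S10]{W21}, using the standard formula for an overshear (cf.\ \cite{V}). Every argument we need from these papers is given in full below.

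\section{Lines and shears}\label{s:shears}

Besides the basic formalism of algebraic groups over $\C$ (closed images, locally closed orbits, quotients, Jordan decomposition), we use the following textbook facts.
\begin{itemize}
\item[(F1)] Every function on a discrete subset of $\C^N$ extends to an entire function \cite[\S7.4]{H}.
\item[(F2)] The subgroup generated by a family of connected algebraic subgroups is algebraic. It is a finite product of members of the family, with repetitions allowed \cite[2.2]{B}.
\item[(F3)] A connected linear algebraic group whose elements are all semisimple is a torus. One that contains no nontrivial torus is unipotent \cite[11.5]{B}.
\item[(F4)] (Chevalley) Every algebraic subgroup of $G$ is the stabilizer of a one-dimensional subspace in a finite-dimensional algebraic representation \cite[5.1]{B}.
\item[(F5)] The quotient of $G$ by a torus is affine \cite[Ch.~1, \S2]{GIT}. Orbits of a unipotent group in an affine variety are closed \cite[4.10]{B}.
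\end{itemize}
Fact (F5) is used only to exhibit a subgroup $H$ for condition (vi).

The group $(\C,+)$ has no nontrivial proper algebraic subgroup. Hence \emph{distinct lines intersect trivially}.

\begin{lemma}\label{product}
There are lines $U_1,\dots,U_m$ with $G=U_m\cdots U_1$. In particular, $G$ contains at least two lines.
\end{lemma}

\begin{proof}
Let $K$ be the subgroup generated by all lines. It is normal, and by (F2) it is algebraic and a finite product of lines. Each unipotent $x\ne1$ lies on the line $\{\exp(t\log x):t\in\C\}$. By the Jordan decomposition, all elements of $G/K$ are therefore semisimple, and $G/K$ is a torus by (F3). Since $G$ is character-free, $K=G$. The last claim holds because $\dim G\ge2$.
\end{proof}

A line $U$ has no nontrivial character. So by (F4) it is the exact stabilizer of a vector $\xi_U$ in some representation of $G$. Define regular maps
\[
p_U(x)=x\xi_U,\qquad q_U(x)=x^{-1}\xi_U .
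\]
The fibres of $p_U$ are the cosets $xU$, and the fibres of $q_U$ are the cosets $Ux$. The map $p_U$ identifies $G/U$ with the orbit $G\xi_U$, which is open in the affine variety $\overline{G\xi_U}$.

Let $X\in\Lie(G)$ be nonzero and put $u(t)=\exp(tX)$. Let $p:G\to\C^N$ be holomorphic with
\begin{equation}\label{inv}
p(xu(t))=p(x)\qquad(x\in G,\ t\in\C).
\end{equation}
For an entire function $f$ on $\C^N$, the \emph{right shear}
\[
x\longmapsto x\,u\bigl(f(p(x))\bigr)
\]
is an automorphism: it preserves $p$, so replacing $f$ by $-f$ gives its inverse. In the same way, a holomorphic map $q$ with $q(u(t)x)=q(x)$ gives \emph{left shears} $x\mapsto u(f(q(x)))\,x$.

Say that a sequence of vectors \emph{escapes} if its terms are distinct and tend to infinity. By (F1), for any points $x_k\in G$ and any numbers $t_k\in\C$:
\begin{itemize}
\item[(R)] if $(p(x_k))_k$ escapes, one right shear sends $x_k$ to $x_ku(t_k)$ for all $k$;
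\item[(L)] if $(q(x_k))_k$ escapes, one left shear sends $x_k$ to $u(t_k)x_k$ for all $k$.
\end{itemize}

\section{A generic direction}\label{s:generic}

\begin{lemma}\label{curve}
There are a faithful finite-dimensional algebraic representation $V$ of $G$ and a polynomial map $v:\C\to V$ such that the vectors $v(\tau)$ span $V$ and each of them is fixed by some line.
\end{lemma}

\begin{proof}
Suppose some line $U$ is not normal. Let $V$ be the span of $G\xi_U$. The kernel of the action on $V$ is a normal algebraic subgroup of $G$ contained in $U$. It is not $U$, so it is trivial. Choose $g_1,\dots,g_n\in G$ such that the vectors $g_i\xi_U$ span $V$. Lemma~\ref{product} gives a surjective regular map $\C^m\to G$. Lagrange interpolation in $\C^m$ then gives a regular map $\gamma:\C\to G$ with $\gamma(i)=g_i$ for $1\le i\le n$. Put $v(\tau)=\gamma(\tau)\xi_U$. This vector is fixed by the line $\gamma(\tau)U\gamma(\tau)^{-1}$.

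If all lines are normal, then distinct lines commute, because they intersect trivially. By Lemma~\ref{product}, $G$ is then an algebraic quotient of $(\C^m,+)$, so $G\cong(\C^n,+)$. Let $V$ be the space of affine functions on $\C^n$, on which $G$ acts faithfully by translation. Since $n\ge2$, every element of $V$ is fixed by a line. Take $v(\tau)=1+\tau z_1+\dots+\tau^nz_n$, where the $z_i$ are the coordinate functions.
\end{proof}

Fix $V$ and $v$. As $G$ is character-free, it is a closed subgroup of $\SL(V)$, and hence closed in $\End(V)$. Let $d\ge1$ be the degree of $v$. Because the $v(\tau)$ span $V$,
\begin{equation}\label{nonzero}
\text{$\tau\mapsto Tv(\tau)$ is a nonzero polynomial for each nonzero $T\in\End(V)$.}
\end{equation}
Write $|\cdot|$ for the maximum norm with respect to a basis, and $\Delta$ for the closed unit disc. By \eqref{nonzero},
\[
\|T\|=\max_{z\in\Delta}|Tv(z)|
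\]
is a norm on $\End(V)$. Its closed balls meet $G$ in compact sets. Sparseness does not depend on the norm, so we use this one. A sparse set has finitely many points in each ball, so it is discrete and countable.

\begin{lemma}\label{generic}
If $a_1,a_2,\dots$ are distinct and form a sparse set, then $(a_kv(\tau))_k$ escapes for almost every $\tau\in\Delta$.
\end{lemma}

\begin{proof}
By \eqref{nonzero} with $T=a_k-a_l$, the terms are distinct for all but countably many $\tau$.

Fix an integer $R\ge1$ and put $\varepsilon_k=3(R/\|a_k\|)^{1/d}$. Then $\sum\varepsilon_k^2<\infty$. Let $k$ be so large that $\varepsilon_k\le1$. Choose a coordinate $P(z)$ of $a_kv(z)$ with $\max_\Delta|P|=\|a_k\|$. Suppose $\tau\in\Delta$ has distance at least $\varepsilon_k$ from every root $s$ of $P$. Then for all $z\in\Delta$,
\[
\frac{|P(z)|}{|P(\tau)|}=\prod_s\frac{|z-s|}{|\tau-s|}
\le\Bigl(1+\frac2{\varepsilon_k}\Bigr)^d\le\Bigl(\frac3{\varepsilon_k}\Bigr)^d=\frac{\|a_k\|}R ,
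\]
where roots are counted with multiplicity. Maximizing over $z$ gives $|P(\tau)|\ge R$.

Thus $\{\tau\in\Delta:|a_kv(\tau)|<R\}$ has area at most $d\pi\varepsilon_k^2$. By the Borel--Cantelli lemma, almost every $\tau$ lies in only finitely many of these sets. This holds for each integer $R$, so $|a_kv(\tau)|\to\infty$ for almost every $\tau$.
\end{proof}

\section{Proof of Theorem \ref{sparse}}\label{s:key}

Let $a_k\mapsto b_k$ $(k\ge1)$ be a bijection between sparse sets, enumerated without repetition. Apply Lemma~\ref{product} to $b_ka_k^{-1}$. This gives, for each $k$, a chain
\[
a_k=c_{0,k},\ c_{1,k},\ \dots,\ c_{m,k}=b_k\qquad\text{with}\quad c_{j,k}\in U_j\,c_{j-1,k}.
\]

Consider the countably many lines $c_{j,k}^{-1}U_jc_{j,k}$, for $1\le j\le m$ and $k\ge1$. Each of them fixes $v(\tau)$ for only finitely many $\tau$: apply \eqref{nonzero} to $T=g-1$, where $g\ne1$ lies on the line. So by Lemma~\ref{generic} we can choose $\tau$ such that none of these lines fixes $v(\tau)$, and both $(a_kv(\tau))_k$ and $(b_kv(\tau))_k$ escape.

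Let $W=\{w(t):t\in\C\}$ be a line that fixes $v(\tau)$, parametrized by an algebraic isomorphism $w:\C\to W$. It differs from each line $c_{j,k}^{-1}U_jc_{j,k}$, and so meets it trivially. Hence the polynomial map
\[
Q_{j,k}(t)=q_{U_j}\bigl(c_{j,k}w(t)\bigr)=q_{U_j}\bigl(c_{j-1,k}w(t)\bigr)
\]
is injective, since $Q_{j,k}(t)=Q_{j,k}(s)$ means $w(t-s)\in c_{j,k}^{-1}U_jc_{j,k}$. In particular $|Q_{j,k}(t)|\to\infty$ as $|t|\to\infty$. We can therefore choose $t_1,t_2,\dots$ successively so that
\[
|Q_{j,k+1}(t_{k+1})|\ge|Q_{j,k}(t_k)|+1\qquad(1\le j\le m).
\]
Then $(Q_{j,k}(t_k))_k$ escapes for each $j$. Now move the points as follows:
\[
a_k\ \longmapsto\ c_{0,k}w(t_k)\ \longmapsto\ c_{1,k}w(t_k)\ \longmapsto\ \cdots\ \longmapsto\ c_{m,k}w(t_k)\ \longmapsto\ b_k .
\]
Each arrow is performed, for all $k$ at once, by a single shear. The first and last arrows multiply on the right by $w(t_k)$ and $w(-t_k)$. For these use (R) with $p(x)=xv(\tau)$, whose values at the points concerned are $a_kv(\tau)$ and $b_kv(\tau)$. The $j$-th of the remaining $m$ arrows multiplies on the left by elements of $U_j$. For it use (L) with $q=q_{U_j}$, whose values at the points concerned are $Q_{j,k}(t_k)$. \qed

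\begin{example}
For $G=\SL_2(\C)$ take $V=\C^2$ and $v(\tau)=(1,\tau)^{\mathsf T}$, so that $d=1$. Thus every bijection between two infinite subsets of $\SL_2(\C)$ satisfying $\sum\|a\|^{-2}<\infty$ extends to an automorphism.
\end{example}

\section{Proof of Theorem \ref{main}}

A map $p:G\to\C^N$ is \emph{proper on $D$} if every bounded set has finite preimage in $D$. Equivalently, $p|_D$ has finite fibres and discrete image.

\begin{lemma}\label{proper}
Let $u$ and $p$ be as in \eqref{inv}. If $p$ is proper on $D$, then $D$ is tame.
\end{lemma}

\begin{proof}
Let $\rho'$ and $\zeta$ be as in (i), and let $y\in p(D)$. The fibre $D_y=D\cap p^{-1}(y)$ is finite. So the set of $g\in G$ with $\rho'(xg)\le\zeta(x)$ for some $x\in D_y$ is compact. The nonconstant entire map $u:\C\to\End(V)$ is unbounded by Liouville's theorem, so some $u(t_y)$ lies outside this set. By (F1), choose an entire $f$ with $f(y)=t_y$ for all $y\in p(D)$. The corresponding right shear is the required automorphism.
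\end{proof}

We add one more condition to the list:
\begin{itemize}
\item[(S)] Some automorphism maps $D$ onto a sparse set.
\end{itemize}
All ten conditions are unchanged if $D$ is replaced by its image under an automorphism. We prove
\begin{gather*}
\text{(i)}\Rightarrow\text{(viii)}\Rightarrow\text{(ii)}\Rightarrow\text{(S)}\Rightarrow\text{(iii)}\Rightarrow\text{(i)},\\
\text{(S)}\Rightarrow\text{(ix)}\Rightarrow\text{(vi)}\Rightarrow\text{(v)}\Rightarrow\text{(i)},\qquad
\text{(ix)}\Rightarrow\text{(iv)}\Rightarrow\text{(vii)}\Rightarrow\text{(i)}.
\end{gather*}

\step{(i)$\Rightarrow$(viii).}
Write $D=\{x_1,x_2,\dots\}$. The function $\log r-2^{-k-1}h(r)$ is bounded above on $[1,\infty)$, say by $\log R_k$ with $R_k\ge1$. Choose $\phi$ with $\rho(\phi(x_k))\ge R_k$ for all $k$. Then
\[
N(r,\phi(D))\le\sum_k\max\{0,\log(r/R_k)\}\le\tfrac12h(r)<h(r).
\]

\step{(viii)$\Rightarrow$(ii).}
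Enlarging the $r_k$, we may assume $3\le r_1<r_2<\cdots$. Let $g$ be the piecewise linear function with nodes $g(1)=0$ and $g(r_k^2)=k/2$. Apply (viii) to $h(r)=1+g(r)\log r$. Integrating over $[r_k,r_k^2]$ gives
\[
n(r_k,\phi(D))\log r_k\le N(r_k^2,\phi(D))<1+k\log r_k\le(k+1)\log r_k .
\]
Hence the integer $n(r_k,\phi(D))$ is at most $k$.

\step{(ii)$\Rightarrow$(S).}
Choose an increasing positive sequence $r_k\to\infty$ such that $\rho\le r_k$ on the compact set $\{x\in G:\|x\|\le k^d\}$. Let $E$ be an infinite discrete set with $n(r_k,E)\le k$ for all $k$. List its points $a_1,a_2,\dots$ in order of nondecreasing norm. Then $\|a_{k+1}\|>k^d$, so $E$ is sparse. Apply this to $E=\phi(D)$. Together with (S)$\Rightarrow$(i) below, this also shows that $(r_k)$ is a threshold sequence.

\step{(S)$\Rightarrow$(iii).}
More generally, let $\phi(D)$ and $\phi'(D')$ be sparse, and let $\iota:D\to D'$ be injective. Infinite subsets of sparse sets are sparse. So $\phi'\circ\iota\circ\phi^{-1}$ is a bijection from $\phi(D)$ onto a sparse set, and it extends to an automorphism by Theorem~\ref{sparse}. Hence $\iota$ extends too. Together with (i)$\Rightarrow$(S), this also proves that injections between tame sets extend.

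\step{(iii)$\Rightarrow$(i).}
Since $\rho'$ is unbounded on $D$, we can choose inductively an injection $\iota:D\to D$ with $\rho'(\iota(x))\ge\zeta(x)$ for all $x$. Extend it to an automorphism.

\step{(S)$\Rightarrow$(ix).}
The set $D'$ is unbounded, so it contains distinct points $b_k$ with $\|b_k\|\ge k^d$. They form a sparse set. Apply Theorem~\ref{sparse}.

\step{(ix)$\Rightarrow$(vi).}
If $G$ contains a one-dimensional torus, let $H$ be one. Otherwise $G$ is unipotent by (F3), and we let $H$ be a line, so that $G/H\cong G\xi_H$. In both cases $G/H$ is affine by (F5). It has positive dimension, so it contains an infinite discrete set. Choose one preimage in $G$ of each point of this set. These preimages form an infinite discrete set $D'$. Apply (ix) to it.

\step{(vi)$\Rightarrow$(v)$\Rightarrow$(i).}
The first implication is trivial. For the second, embed $G/H$ as a closed subvariety of $\C^N$. Apply Lemma~\ref{proper} to $\phi(D)$, with the projection $p:G\to G/H\subset\C^N$ and any nonzero $X\in\Lie(H)$.

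\step{(ix)$\Rightarrow$(iv)$\Rightarrow$(vii).}
For the first implication take $D'$ to be an infinite discrete subset of a line. For the second take $M=\overline{G\xi_U}$. The image of $\phi(D)$ in $M$ is a single point.

\step{(vii)$\Rightarrow$(i).}
Here the fibres may be infinite. We dilate them until a different projection becomes proper.

Replace $D$ by $\phi(D)$, and embed $M$ as a closed subvariety of $\C^N$. We obtain a holomorphic map $p:G\to\C^N$ whose fibres are the cosets $xU$, and $p(D)=\{y_1,y_2,\dots\}$ is discrete (possibly finite). Put $L_k=p^{-1}(y_k)$.

Write $U=\{u(t)\}$ with $u(t)=\exp(tX)$, where $X\in\End(V)$ is nilpotent and nonzero. Choose $\eta\in V$ with $X\eta\ne0$ and $X^2\eta=0$. Choose a linear form $\lambda$ on $V$ that vanishes at none of the countably many nonzero vectors $x\eta$ and $xX\eta$, $x\in D$. The functions $\alpha(x)=\lambda(x\eta)$ and $\beta(x)=\lambda(xX\eta)$ have no zeros on $D$, and
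\[
\alpha(xu(t))=\alpha(x)+t\beta(x),\qquad\beta(xu(t))=\beta(x).
\]
For an entire function $f$ on $\C^N$ define
\[
\psi_f(x)=x\,u\Bigl(\alpha(x)\,\frac{e^{\beta(x)f(p(x))}-1}{\beta(x)}\Bigr).
\]
The fraction extends holomorphically across $\beta=0$. The map $\psi_f$ preserves $p$ and $\beta$, and multiplies $\alpha$ by $e^{\beta\cdot(f\circ p)}$. Substitution now shows that $\psi_{-f}$ is its inverse, so $\psi_f$ is an automorphism.

On the coset $L_k$ the function $\beta$ is a nonzero constant $\beta_k$. So $\alpha$ is an affine coordinate on $L_k\cong\C$. In this coordinate $\psi_f$ is multiplication by $\mu_k=e^{\beta_kf(y_k)}$, and by (F1) the numbers $\mu_k\in\C^*$ can be prescribed arbitrarily. The set $\alpha(D\cap L_k)$ is discrete and omits $0$, so it is bounded away from $0$.

Take a line $U'\ne U$. Since $U\cap U'$ is trivial, $p_{U'}$ is injective on $L_k$. It is therefore a nonconstant polynomial in the coordinate $\alpha$ there. So we can choose each $|\mu_k|$ large enough that $|p_{U'}|\ge k$ on the discrete set $E_k=\psi_f(D\cap L_k)$. For any $R$, the set $\{|p_{U'}|\le R\}$ then misses $E_k$ when $k>R$. It meets each remaining $E_k$ in a finite set, because it meets $L_k$ in a compact set. Thus $p_{U'}$ is proper on $\psi_f(D)$. By Lemma~\ref{proper}, $\psi_f(D)$ is tame, and hence so is $D$. \qed

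\end{document}
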